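\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\LH}{\mathcal{LH}}
\newcommand{\vLH}{\widetilde{\mathcal{LH}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Red}{\mathrm{Red}}
\newcommand{\Uneg}{U_q^{\leq 0}(\mathfrak{gl}_{1|1})}
\DeclareMathOperator{\End}{End}

\title{The loop Hecke algebra and order-preserving maps}
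\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that, whenever $1-t^2$ is invertible, the loop Hecke algebra with parameter $t$ is the algebra of the monoid of order-preserving self-maps of $\{1,\dots,n\}$. This gives a short and self-contained proof of the dimension formula conjectured by Damiani, Martin and Rowell and proved by Janssens, Lacabanne, Schelstraete and Vaz. The same argument yields the presentation, the integral basis and the Schur--Weyl duality found by the latter authors.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The loop braid group describes how $n$ unlinked circles can move in $3$-space; see \cite{Dam} for a survey. It has generators $\sigma_i$, which pull one circle through the next, and $\rho_i$, which exchange two neighbouring circles. Vershinin \cite{Ver} extended the Burau representation to this group. By imposing quadratic relations that hold in this extension, Damiani, Martin and Rowell \cite{DMR} defined the \emph{loop Hecke algebra}. They conjectured that over $\bC$ its dimension is $\frac12\binom{2n}{n}$ for every value $t\neq\pm1$ of the parameter.

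Janssens, Lacabanne, Schelstraete and Vaz \cite{JLSV} proved this in three stages. They obtained a presentation without parameter through a sequence of identities found with computer assistance, treating $t=0$ separately. They established a basis by checking the critical branchings of a higher rewriting system. Finally, they counted the basis using two bijections involving Dyck paths. Using the dimension of the image of a tensor space representation, computed in \cite{DMR}, they also obtained a Schur--Weyl duality and a second proof of linear independence.

Our starting point is that $\frac12\binom{2n}{n}$ is the number of order-preserving maps from $[n]=\{1,\dots,n\}$ to itself. The goal of this paper is to prove that the loop Hecke algebra is the algebra of the monoid $\cO_n$ of these maps, and to derive the main theorems of \cite{JLSV} along the way. The proof rests on two morphisms
\begin{equation}\label{eq:plan}
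R[\cO_n]\xrightarrow{\ \pi\ }\LH_n(R,t)\xrightarrow{\ \bF_n\ }\End_\delta(\Lambda),
\end{equation}
where the last term is an algebra of operators on an exterior algebra. The surjection $\pi$ comes from an eigenprojection of one loop braid on three strands. The composite is bijective because a matrix of zeros and ones is unitriangular. Hence both maps are isomorphisms. No confluence check, Dyck path or structure theorem from \cite{DMR} is needed.

We now state the results precisely. Throughout, $n\geq1$, $R$ is a commutative ring and $t\in R$.

\subsection{The loop Hecke algebra as a monoid algebra}

\begin{defn}[\cite{DMR}]
The \emph{loop Hecke algebra} $\LH_n(R,t)$ is the $R$-algebra with generators $\sigma_i,\rho_i$ for $1\leq i<n$ and the following relations. Generators whose indices differ by more than $1$ commute, and
\begin{gather}
\tau_i\,\sigma_{i+1}\sigma_i=\sigma_{i+1}\sigma_i\,\tau_{i+1},\qquad
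\tau_i\,\rho_{i+1}\rho_i=\rho_{i+1}\rho_i\,\tau_{i+1},\label{eq:braid}\\
(\tau_i-1)(\sigma_i+t)=0,\qquad(\tau_i-1)(\rho_i+1)=0,\label{eq:quad}
\end{gather}
both for $\tau=\sigma$ and for $\tau=\rho$.
\end{defn}

In the notation of \cite{JLSV}, this is $\LH_n\otimes_{\bZ[t]}R$.

\begin{defn}[\cite{JLSV}]\label{def:integral}
The \emph{integral form} $\vLH_n$ is the ring with generators $D_i,U_i$ for $1\leq i<n$ and the following relations. Generators whose indices differ by more than $1$ commute, and
\begin{gather*}
U_i^2=U_i,\qquad D_iU_i=0,\qquad D_i^2=D_i,\qquad U_iD_i=U_i+D_i-1,\\
U_iD_{i+1}=0,\qquad D_{i+1}U_i=D_{i+1}+U_i-1,\qquad D_iU_{i+1}=U_{i+1}D_i,\\
U_iU_{i+1}U_i=U_{i+1}U_i=U_{i+1}U_iU_{i+1},\qquad
D_iD_{i+1}D_i=D_{i+1}D_i=D_{i+1}D_iD_{i+1}.
\end{gather*}
\end{defn}

Let $\cO_n$ be the monoid of maps $f\colon[n]\to[n]$ with $f(1)\leq\dots\leq f(n)$. \emph{Self-maps of $[n]$, including permutations, are multiplied from left to right}: $(fg)(p)=g(f(p))$. Let $\bar a_i\in\cO_n$ send $i+1$ to $i$, and let $\bar b_i\in\cO_n$ send $i$ to $i+1$, all other points being fixed.

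\begin{mainthm}\label{thm:A}
\leavevmode
\begin{enumerate}
\item The assignment $U_i\mapsto\bar a_i$, $D_i\mapsto1-\bar b_i$ defines an isomorphism $\vLH_n\cong\bZ[\cO_n]$.
\item If $1-t^2$ is invertible in $R$, then $\sigma_i\mapsto U_i-tD_i$, $\rho_i\mapsto U_i-D_i$ defines an isomorphism
\[\LH_n(R,t)\cong\vLH_n\otimes_\bZ R\cong R[\cO_n].\]
\end{enumerate}
\end{mainthm}

The first isomorphism in (2) contains both cases of \cite[Theorem 7.1]{JLSV}, where $t$ is in addition either invertible or zero.

\begin{maincor}\label{cor:B}
If $1-t^2$ is invertible in $R$, then $\LH_n(R,t)$ is a free $R$-module of rank $\frac12\binom{2n}{n}$, and the natural map $\LH_n(R,t)\to\LH_{n+1}(R,t)$ is injective. In particular,
\[\dim_\bC\LH_n(\bC,z)=\frac12\binom{2n}{n}\qquad\text{for all }z\in\bC\setminus\{1,-1\}.\]
\end{maincor}

\subsection{The basis of reduced words}

In a word in letters $x_1,\dots,x_{n-1}$, an \emph{interchange} swaps two neighbouring letters $x_i,x_j$ with $|i-j|>1$. We call the word \emph{$321$-avoiding} if no sequence of interchanges produces consecutive letters $x_ix_i$ or $x_ix_{i\pm1}x_i$. This is the standard description of the reduced expressions of $321$-avoiding permutations \cite{BJS}, and it is the only one we use.

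\begin{defn}[\cite{JLSV}]
A \emph{reduced word} is a product $\underline D\,\underline U$ of a $321$-avoiding word in the $D_i$ and a $321$-avoiding word in the $U_i$ such that
\begin{equation}\label{eq:cond}
\text{if $D_i$ occurs in $\underline D$, then neither $U_i$ nor $U_{i-1}$ occurs in $\underline U$.}
\end{equation}
Let $\Red_n$ be the set of reduced words, with both factors taken up to interchange.
\end{defn}

\begin{mainthm}[{\cite[Theorems 2.1 and 3.1]{JLSV}}]\label{thm:C}
The set $\Red_n$ is a $\bZ$-basis of $\vLH_n$ and has $\frac12\binom{2n}{n}$ elements.
\end{mainthm}

\subsection{Schur--Weyl duality}

Let $\Lambda$ be the exterior algebra of $R^n$, with generators $e_1,\dots,e_n$, and let $\delta$ be left multiplication by $e=e_1+\dots+e_n$. We write $\End_\delta(\Lambda)$ for the algebra of degree-preserving $R$-linear endomorphisms of $\Lambda$ that commute with $\delta$. The \emph{Burau--Rittenberg representation} $\bF_n$ of \cite{DMR} is the action on $\Lambda$ induced by the Burau representation; it is recalled in Section~\ref{sec:BR}. Over $\bQ(q)$ we identify $\Lambda$ with $V^{\otimes n}$, where $V$ is the vector representation of quantum $\mathfrak{gl}_{1|1}$; see Section~\ref{sec:gl}.

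\begin{mainthm}\label{thm:D}
If $1-t^2$ is invertible in $R$, then $\bF_n\colon\LH_n(R,t)\to\End_\delta(\Lambda)$ is an isomorphism. In particular, $\bF_n$ gives an isomorphism
\[\LH_n(\bQ(q),q^{-2})\cong\End_{\Uneg}(V^{\otimes n}).\]
\end{mainthm}

The second assertion is the Schur--Weyl duality of \cite[Section 5]{JLSV}.

\subsection{Relation to earlier work}

We take from \cite{JLSV} the generators $D_i,U_i$, their relations, the reduced words, and the idea of comparing a spanning set with $\bF_n$. What we add is the identification with $R[\cO_n]$, which we have not found in the literature, and the derivation of the relations in Section~\ref{sec:equiv}.

The facts we need about $\cO_n$ itself are essentially known, but we prove all of them. A presentation of $\cO_n$ goes back to Aizenshtat \cite{Aiz}; see also \cite{Dos}, and \cite{How} for generation by idempotents and the cardinality. The $\bar a_i$ generate the Catalan monoid, whose presentation and link with $321$-avoiding words are treated in \cite{Sol,GM}. The normal form in Lemma~\ref{lem:inj} is the one used by Jones for the Temperley--Lieb algebra \cite{Jon}. The faithful action of the algebra of $\cO_n$ on exterior powers, with the underlying triangularity, appears in work of Hivert and Thi\'ery \cite{HT}. Proposition~\ref{prop:DK} can also be viewed as a case of the Dold--Kan correspondence, whose relevance to $\cO_n$ is discussed by Stein \cite{Ste}. For the link between exterior powers of the Burau representation and $\mathfrak{gl}_{1|1}$, see \cite{KS}.

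\section{The integral form and its basis}\label{sec:basis}

In this section we prove Theorem~\ref{thm:A}(1) and Theorem~\ref{thm:C}.

\subsection{A monoid presentation}

Substitute $U_i=a_i$ and $D_i=1-b_i$ in Definition~\ref{def:integral}. Letters whose indices differ by more than $1$ still commute, and the three lines of relations become
\begin{gather}
a_i^2=a_i,\qquad b_ia_i=a_i,\qquad b_i^2=b_i,\qquad a_ib_i=b_i,\label{eq:M1}\\
a_ib_{i+1}=a_i,\qquad b_{i+1}a_i=b_{i+1},\qquad b_ia_{i+1}=a_{i+1}b_i,\label{eq:M2}\\
a_ia_{i+1}a_i=a_{i+1}a_i=a_{i+1}a_ia_{i+1},\qquad
b_ib_{i+1}b_i=b_ib_{i+1}=b_{i+1}b_ib_{i+1}.\label{eq:M3}
\end{gather}
For the last two equalities, note that the cubic relations in the $D_i$ read $b_i(1-b_{i+1})(1-b_i)=0$ and $(1-b_{i+1})(1-b_i)b_{i+1}=0$, and expand using \eqref{eq:M1}.

Each relation now equates two words. Thus $\vLH_n=\bZ[\cM_n]$, where $\cM_n$ is the monoid with this presentation. The maps $\bar a_i,\bar b_i$ satisfy the relations, as one sees by evaluating at $i$, $i+1$ and $i+2$. So there is a morphism $\cM_n\to\cO_n$ with $a_i\mapsto\bar a_i$ and $b_i\mapsto\bar b_i$.

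Given $\underline D\,\underline U\in\Red_n$, let $\underline b\,\underline a$ be the word obtained by writing $b_i$ in place of $D_i$ and $a_i$ in place of $U_i$. We call such words reduced too. This defines a map $\Red_n\to\cM_n$.

\begin{thm}\label{thm:bij}
The maps $\Red_n\to\cM_n$ and $\cM_n\to\cO_n$ are bijective.
\end{thm}

\subsection{Reduced words and order-preserving maps}

Reversing the order of $[n]$ exchanges $\bar a_i$ and $\bar b_{n-i}$. We refer to this as \emph{symmetry}.

\begin{lem}\label{lem:span}
Every word in the $a_i$ and $b_i$ is equal in $\cM_n$ to a reduced word of no greater length.
\end{lem}

\begin{proof}
Choose a shortest word for the given element. The letters $b_i$ and $a_j$ commute unless $j\in\{i-1,i\}$, and in that case each of $b_ia_j$ and $a_jb_i$ equals a single letter. So in a shortest word any neighbouring letters $b_i,a_j$ have $j\notin\{i-1,i\}$, and swapping them gives another shortest word.

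By such swaps, bring the word to the form $\underline a\,\underline b$, and from there to the form $\underline b\,\underline a$. In the second passage every letter of $\underline a$ is swapped with every letter of $\underline b$, so \eqref{eq:cond} holds. Both factors are $321$-avoiding, since otherwise \eqref{eq:M1} or \eqref{eq:M3} would shorten the word.
\end{proof}

\begin{lem}\label{lem:inj}
A reduced word $\underline b\,\underline a$ is determined, up to interchange, by its image $f\in\cO_n$.
\end{lem}

\begin{proof}
Let $g$ and $h$ be the images of $\underline a$ and $\underline b$. By \eqref{eq:cond} we have $f=hg=gh$. A point $p$ can be moved by $g$ only if $a_{p-1}$ occurs, and by $h$ only if $b_p$ occurs, so one of the two maps fixes $p$. If $h(p)=p$ then $f(p)=g(p)\leq p$, and if $g(p)=p$ then $f(p)=h(p)\geq p$. In both cases
\[g(p)=\min(f(p),p),\qquad h(p)=\max(f(p),p).\]
By symmetry, it remains to recover $\underline a$ from $g$.

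Use interchanges to make $\underline a$ lexicographically least. Then a letter $a_i$ can only be followed by $a_{i-1}$ or by a letter of index greater than $i$. Cut the word into maximal descending runs:
\[\underline a=(a_{i_1}a_{i_1-1}\cdots a_{j_1})\cdots(a_{i_r}a_{i_r-1}\cdots a_{j_r}),\qquad i_s\geq j_s,\quad i_{s+1}>j_s.\]
If $i=i_{s+1}\leq i_s$, the first letter of run $s+1$ can be moved left to produce $a_ia_{i-1}a_i$. If $j=j_s\geq j_{s+1}$, the last letter of run $s$ can be moved right to produce $a_ja_{j+1}a_j$. Both are excluded, so $i_1<\dots<i_r$ and $j_1<\dots<j_r$.

Run $s$ sends the interval $[j_s,i_s+1]$ to $j_s$ and fixes all other points, and later runs fix $j_s$. Hence $g(p)=j_s$ for the first $s$ whose interval contains $p$, and $g(p)=p$ if there is no such $s$. The point $i_s+1$ lies in no earlier interval. It follows that
\[\{j_1,\dots,j_r\}=\{g(p)\mid g(p)<p\},\qquad i_s+1=\max g^{-1}(j_s),\]
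so $g$ determines all the runs.
\end{proof}

\begin{lem}\label{lem:gen}
The maps $\bar a_i$ and $\bar b_i$ generate $\cO_n$.
\end{lem}

\begin{proof}
Let $f\in\cO_n$ be different from the identity; we use induction on $\sum_p|f(p)-p|$. By symmetry we may assume that $f(p)<p$ for some $p$. Take the largest such $p$ and put $j=f(p)$. For $p'>p$ we have $f(p')\geq p'>j+1$, so $j+1$ is not a value of $f$. Changing the value at $p$ to $j+1$ gives $f'\in\cO_n$ with a smaller sum, and $f=f'\bar a_j$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:bij}, \ref{thm:A}(1) and~\ref{thm:C}]
Both maps in $\Red_n\to\cM_n\to\cO_n$ are surjective, by Lemmas~\ref{lem:span} and~\ref{lem:gen}, and their composite is injective by Lemma~\ref{lem:inj}. So both are bijective, and $\vLH_n=\bZ[\cM_n]\cong\bZ[\cO_n]$.

The rule $f\mapsto\{f(p)+p-1\mid p\in[n]\}$ is a bijection from $\cO_n$ to the set of $n$-element subsets of $[2n-1]$. Therefore
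\begin{equation}\label{eq:count}
|\Red_n|=|\cO_n|=\binom{2n-1}{n}=\frac12\binom{2n}{n}.
\end{equation}

Finally, the reduced words $\underline b\,\underline a$ form the basis $\cM_n$ of $\vLH_n$. Expanding $D_i=1-b_i$ writes $\underline D\,\underline U$ as $\pm\underline b\,\underline a$ plus an integer combination of shorter words, which may be taken reduced by Lemma~\ref{lem:span}. The transition matrix is triangular with diagonal entries $\pm1$, so $\Red_n$ is a basis as well.
\end{proof}

\section{Actions on the exterior algebra}\label{sec:ext}

In this section $t\in R$ is arbitrary. For $I\subseteq[n]$, let $e_I\in\Lambda$ be the product of the $e_p$ with $p\in I$, in increasing order. An $n\times n$ matrix $X$, acting on column vectors, induces an algebra endomorphism $\Lambda(X)$ of $\Lambda$. The coefficient of $e_I$ in $\Lambda(X)e_J$, for $|I|=|J|$, is the minor of $X$ with rows $I$ and columns $J$. We have $\Lambda(XY)=\Lambda(X)\Lambda(Y)$, and $\Lambda(X)\in\End_\delta(\Lambda)$ whenever $Xe=e$.

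\subsection{The action of order-preserving maps}

For $f\in\cO_n$, let $P_f$ be the matrix with entries $1$ at the positions $(p,f(p))$ and $0$ elsewhere. Then $P_fP_g=P_{fg}$ and $P_fe=e$.

\begin{prop}\label{prop:DK}
The algebra morphism $\Phi\colon R[\cO_n]\to\End_\delta(\Lambda)$, $f\mapsto\Lambda(P_f)$, is bijective.
\end{prop}

\begin{proof}
For $f\in\cO_n$, let $I_f$ be the set of minima of the nonempty fibres of $f$, and let $J_f$ be the image of $f$. As $f$ varies, $(I_f,J_f)$ runs once through the pairs $(I,J)$ of subsets of $[n]$ with $1\in I$ and $|I|=|J|$. For $\varphi\in\End_\delta(\Lambda)$, let $\kappa_f(\varphi)$ be the coefficient of $e_{I_f}$ in $\varphi(e_{J_f})$. These coefficients define a linear map $\kappa\colon\End_\delta(\Lambda)\to R^{\cO_n}$. It suffices to show that $\kappa$ is injective and that $\kappa\circ\Phi$ is bijective.

If $\kappa(\varphi)=0$, then $\varphi$ takes values in the subalgebra $\Lambda'$ generated by $e_2,\dots,e_n$. For every $x\in\Lambda$ we get
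\[e_1\wedge\varphi(x)=\varphi(\delta x)-(e_2+\dots+e_n)\wedge\varphi(x)\in\Lambda',\]
which forces $\varphi(x)=0$. So $\kappa$ is injective.

Next, $\kappa_f(\Phi(g))$ is the minor of $P_g$ with rows $I_f$ and columns $J_f$. It equals $1$ if $g=f$. If it is nonzero, then $g(I_f)=J_f$, so the order-preserving maps $g$ and $f$ agree on $I_f$. Given $p\in[n]$, let $m$ be the minimum of the fibre of $f$ containing $p$; then $g(p)\geq g(m)=f(m)=f(p)$. Thus the matrix of $\kappa\circ\Phi$ is unitriangular for the pointwise order on $\cO_n$, and hence invertible.
\end{proof}

\subsection{The Burau--Rittenberg representation}\label{sec:BR}

For $s\in R$, put
\[
B(s)=\begin{pmatrix}1-s&s\\1&0\end{pmatrix},\qquad
T(s)=\begin{pmatrix}1&0&0&0\\0&1-s&s&0\\0&1&0&0\\0&0&0&-s\end{pmatrix}.
\]
Let $B_i(s)$ be the $n\times n$ matrix acting by $B(s)$ on the coordinates $i,i+1$ and fixing the others. It fixes $e$, so $T_i(s)=\Lambda(B_i(s))$ lies in $\End_\delta(\Lambda)$. Under $\Lambda=\Lambda(Re_1)\otimes\dots\otimes\Lambda(Re_n)$, the operator $T_i(s)$ acts only on the factors $i$ and $i+1$, where its matrix in the basis $1,e_i,e_{i+1},e_i\wedge e_{i+1}$ is $T(s)$.

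\begin{lem}[\cite{DMR}]\label{lem:BR}
There is an algebra morphism $\bF_n\colon\LH_n(R,t)\to\End_\delta(\Lambda)$ with $\sigma_i\mapsto T_i(t)$ and $\rho_i\mapsto T_i(1)$.
\end{lem}

\begin{proof}
Operators with distant indices clearly commute. Let $s,s'\in\{1,t\}$. On the coordinates $i,i+1,i+2$, the matrix $B_{i+1}(s)B_i(s)$ acts by
\[(x,y,z)\mapsto\big((1-s)x+sy,\ (1-s)x+sz,\ x\big).\]
Since $B(s')$ is linear and fixes $(1,1)$, it follows that $B_i(s')B_{i+1}(s)B_i(s)=B_{i+1}(s)B_i(s)B_{i+1}(s')$. This gives \eqref{eq:braid}. The columns of $T(s)+s$ are multiples of $(1,0,0,0)$ or of $(0,1,1,0)$, and $T(s')$ fixes these two vectors. So $(T(s')-1)(T(s)+s)=0$, which gives \eqref{eq:quad}.
\end{proof}

For later use we read off from the matrices that
\begin{equation}\label{eq:T}
T_i(t)-t\,T_i(1)=(1-t)T_i(0),\qquad B_i(0)=P_{\bar a_i},\qquad B_i(0)B_i(1)=P_{\bar b_i}.
\end{equation}

\subsection{The action of the quantum group}\label{sec:gl}

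Let $R=\bQ(q)$. We follow the conventions of \cite[Section 4]{JLSV}. The superspace $V$ has an even basis vector $v^0$ and an odd basis vector $v^1$. The algebra $\Uneg$ is generated by even elements $K_1^{\pm1},K_2^{\pm1}$ and an odd element $F$. They act on $V$ by $K_1=\mathrm{diag}(q,1)$, $K_2=\mathrm{diag}(1,q)$, $Fv^0=v^1$ and $Fv^1=0$, and on tensor powers through
\[\Delta(K_j)=K_j\otimes K_j,\qquad\Delta(F)=F\otimes1+(K_1K_2)^{-1}\otimes F.\]
Let $v_I\in V^{\otimes n}$ be the tensor with $v^1$ at the positions in $I$ and $v^0$ elsewhere. Then
\[Fv_I=\sum_{p\notin I}(-1)^{|I\cap[p-1]|}\,q^{1-p}\,v_{I\cup\{p\}}.\]
Identify $\Lambda$ with $V^{\otimes n}$ by $e_I=\big(\prod_{p\in I}q^{1-p}\big)v_I$. This is the normalization in which \cite{JLSV} writes the matrices $T(q^{-2})$ and $T(1)$ on $V\otimes V$. Now $F$ acts as $\delta$, while $K_1$ and $K_2$ act in degree $k$ by $q^{n-k}$ and $q^k$. Commuting with $K_1$ and $K_2$ therefore means preserving the degree, and
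\begin{equation}\label{eq:gl}
\End_{\Uneg}(V^{\otimes n})=\End_\delta(\Lambda).
\end{equation}

\section{Comparison of the presentations and consequences}\label{sec:equiv}

From now on $1-t^2$ is invertible in $R$, and $a_i,b_i$ denote the elements
\[a_i=\frac{\sigma_i-t\rho_i}{1-t},\qquad b_i=a_i\rho_i\]
of $\LH_n(R,t)$. The remaining ingredient is the following.

\begin{prop}\label{prop:pi}
There is a surjective algebra morphism $\pi\colon R[\cO_n]\to\LH_n(R,t)$ with $\bar a_i\mapsto a_i$ and $\bar b_i\mapsto b_i$.
\end{prop}

Elements with distant indices commute. So by Theorem~\ref{thm:bij} we have to verify \eqref{eq:M1}--\eqref{eq:M3}, and to show that the $a_i$ and $b_i$ generate $\LH_n(R,t)$.

\subsection{The relations on two strands}

We drop the index $i$. The relations \eqref{eq:quad} say that left multiplication by $\sigma$ and by $\rho$ fixes both $1+\rho$ and $\sigma+t$. The same then holds for $a$, which is an affine combination of $\sigma$ and $\rho$. Since $a+b=a(1+\rho)$ and $(1-t)a=(\sigma+t)-t(1+\rho)$, we obtain
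\begin{equation}\label{eq:two}
a+b=1+\rho,\qquad\rho a=a,\qquad a^2=a.
\end{equation}
Hence $ba=a\rho a=a$, $ab=a^2\rho=b$ and $b^2=ba\rho=b$, which proves \eqref{eq:M1}. As $\rho^2=1$, we also have $\rho b=b$ and $\rho b\rho=a$. Finally,
\begin{equation}\label{eq:inverse}
\rho=a-(1-b),\qquad\sigma=a-t(1-b),
\end{equation}
so the $a_i$ and $b_i$ generate the algebra.

\subsection{The relations on three strands}

By shifting indices, it is enough to verify \eqref{eq:M2} and \eqref{eq:M3} for the indices $1$ and $2$. The elements $\rho_1,\rho_2$ satisfy the Coxeter relations of $S_3$. We denote a permutation and its image in the algebra by the same symbol, so that $\rho_1=(12)$ and $\rho_2=(23)$.

In this subsection $\{i,j,k\}=\{1,2,3\}$. Put $\eps_{ij}=w^{-1}b_1w$, where $w$ is the unique permutation with $w(1)=i$ and $w(2)=j$. One should think of $\eps_{ij}$ as the map that moves $i$ to $j$. Conjugation by $S_3$ permutes the indices of the $\eps_{ij}$ and of the transpositions, so any identity between these elements remains true when the indices are permuted.

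The permutation $u=\rho_2\rho_1$ sends $1$ to $2$ and $2$ to $3$. By \eqref{eq:braid} we have $u^{-1}\tau_1u=\tau_2$ for $\tau\in\{\sigma,\rho\}$. Together with the previous subsection, this gives
\begin{gather}
b_1=\eps_{12},\qquad a_1=\eps_{21},\qquad b_2=\eps_{23},\qquad a_2=\eps_{32},\label{eq:dict}\\
\eps_{ij}^2=\eps_{ij}=(ij)\eps_{ij},\qquad\eps_{ij}+\eps_{ji}=1+(ij).\label{eq:eps}
\end{gather}

\begin{lem}\label{lem:key}
The idempotents $\eps_{ik}$ and $\eps_{jk}$ commute, and their product $c_k$ commutes with $\eps_{ij}$.
\end{lem}

\begin{proof}
We may take $(i,j,k)=(1,2,3)$. Let $\gamma=\sigma_2\sigma_1u^{-1}$. By \eqref{eq:braid}, we have $\tau_1\gamma=\sigma_2\sigma_1\tau_2u^{-1}=\gamma\tau_1$. So $\gamma$ commutes with $\sigma_1$ and $\rho_1$, and hence with $\eps_{12}$. Since $\sigma\rho=b+t(1-b)$ on two strands,
\[\gamma=(\sigma_2\rho_2)\cdot\rho_2(\sigma_1\rho_1)\rho_2
=\big(\eps_{23}+t(1-\eps_{23})\big)\big(\eps_{13}+t(1-\eps_{13})\big).\]
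Conjugation by $\rho_1$ fixes $\gamma$ and exchanges the two factors, so they commute. As $1-t$ is invertible, $\eps_{13}$ and $\eps_{23}$ commute.

Put $d=(1-\eps_{13})(1-\eps_{23})$. Then $c_3$, $1-c_3-d$ and $d$ are orthogonal idempotents, and $\gamma=c_3+t(1-c_3-d)+t^2d$. Therefore
\begin{equation}\label{eq:proj}
(\gamma-t)(\gamma-t^2)=(1-t)(1-t^2)\,c_3.
\end{equation}
Thus $c_3$ is a polynomial in $\gamma$, and it commutes with $\eps_{12}$.
\end{proof}

\begin{lem}\label{lem:three}
We have
\[\eps_{ij}\eps_{jk}\eps_{ij}=\eps_{ij}\eps_{jk}=\eps_{jk}\eps_{ij}\eps_{jk}
\qquad\text{and}\qquad\eps_{ij}\eps_{ik}=\eps_{ij}.\]
\end{lem}

\begin{proof}
By \eqref{eq:eps} and Lemma~\ref{lem:key},
\[\eps_{ij}\eps_{jk}=(jk)\eps_{ik}(jk)\eps_{jk}=(jk)\eps_{ik}\eps_{jk}=(jk)\eps_{jk}\eps_{ik}=c_k.\]
It follows that $c_k\eps_{ij}=\eps_{ij}c_k=c_k$. Since also $\eps_{jk}c_k=c_k$, the first assertion holds.

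Multiplying $1+(jk)=\eps_{jk}+\eps_{kj}$ on the left by $\eps_{ij}$ gives
\[\eps_{ij}=c_k+c_j-(jk)\eps_{ik}.\]
Right multiplication by $\eps_{ik}$ fixes each term on the right. For the first and the last term this is idempotency. For the middle one it is the identity $c_k\eps_{ij}=c_k$ with $j$ and $k$ exchanged. Hence $\eps_{ij}\eps_{ik}=\eps_{ij}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pi}]
Only \eqref{eq:M2} and \eqref{eq:M3} remain. By \eqref{eq:dict}, the relations \eqref{eq:M2} read
\[\eps_{21}\eps_{23}=\eps_{21},\qquad\eps_{23}\eps_{21}=\eps_{23},\qquad\eps_{12}\eps_{32}=\eps_{32}\eps_{12}.\]
They hold by Lemmas~\ref{lem:three} and~\ref{lem:key}. The relations \eqref{eq:M3} are the first assertion of Lemma~\ref{lem:three} for $(i,j,k)=(3,2,1)$ and $(1,2,3)$.
\end{proof}

\begin{rem}
The conjugates of $\sigma_1\rho_1$ by permutations are the images of McCool's basis-conjugating generators, and the commutation properties of $\gamma$ are his relations on three indices \cite{McC}. Equation \eqref{eq:proj} is the only place where $1+t$ has to be invertible. It shows why $t=-1$ is special: the eigenvalues $1$ and $t^2$ of $\gamma$ then coincide.
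\end{rem}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:A}(2), Corollary~\ref{cor:B} and Theorem~\ref{thm:D}]
Proposition~\ref{prop:pi} and Lemma~\ref{lem:BR} provide the two morphisms in \eqref{eq:plan}. By \eqref{eq:T},
\[\bF_n(a_i)=T_i(0)=\Phi(\bar a_i),\qquad\bF_n(b_i)=T_i(0)T_i(1)=\Phi(\bar b_i).\]
So $\bF_n\circ\pi=\Phi$, which is bijective by Proposition~\ref{prop:DK}. As $\pi$ is surjective, both $\pi$ and $\bF_n$ are isomorphisms.

By \eqref{eq:inverse}, the inverse of $\pi$ sends $\sigma_i$ to $U_i-tD_i$ and $\rho_i$ to $U_i-D_i$, under the identification of Theorem~\ref{thm:A}(1). This proves Theorem~\ref{thm:A}(2). The rank in Corollary~\ref{cor:B} is given by \eqref{eq:count}. The natural map $\LH_n(R,t)\to\LH_{n+1}(R,t)$ corresponds to the inclusion $\cO_n\to\cO_{n+1}$ that extends a map by fixing $n+1$, so it is injective. Theorem~\ref{thm:D} is the bijectivity of $\bF_n$ together with \eqref{eq:gl}.
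\end{proof}

\end{document}
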